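# Analytic QED corrections to inclusive semi-leptonic $B$ decays at and beyond leading power

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the complete ${\cal O}(\alpha)$ corrections to the total width of $B\to X_c e\nu$ through ${\cal O}(\Lambda_{\rm QCD}^2/m_b^2)$, and to the partonic electron energy spectrum, with exact dependence on the charm-quark mass. Each correction is a sum of three gauge-invariant dipoles. One is known from QCD, and the other two are obtained here in closed form. The QED correction to the chromomagnetic term extends the theory of the width by one order, while the leading-power formulas replace numerical results that exist for a single mass ratio. We also show that the widths of charged and neutral $B$ mesons contain no spectator-dependent Coulomb factor through ${\cal O}(\Lambda_{\rm QCD}^2/m_b^2)$.

## 1 Introduction

Heavy Quark Expansion (HQE) fits to $B\to X_c\ell\nu$ determine $|V_{cb}|$ at the percent level [1,2], where photonic corrections matter. The most complete treatment of these effects is that of Bigi, Bordone, Gambino, Haisch and Piccione [3]. They integrated the partonic ${\cal O}(\alpha)$ corrections numerically for $m_c^2/m_b^2=0.057$, obtaining a number for the total width and a fit for the electron energy spectrum.

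Beyond leading power, only the terms enhanced by $\ln(m_b^2/m_e^2)$ were computed in [3]. These cancel in the total width, so the QED corrections to its power-suppressed terms remained undetermined. The authors expected $\pi^2$-enhanced contributions at ${\cal O}(\Lambda^2_{\rm QCD}/m_b^2)$ that depend on the spectator quark and might split the $B^0$ and $B^+$ widths observably.

Several earlier works are close to ours in method. Linear relations between different charge assignments were used for baryon decays in [4]. Fierz transformations and spectral functions were used in [5] for the QCD corrections to $b\to c\bar ud$. The diagrams of that paper implicitly contain the partonic total width of Section 4, though not the spectrum or the power corrections. The QCD corrections to the chromomagnetic coefficient are known for semi-leptonic [6,7] and non-leptonic [8] decays. Our treatment of power corrections builds on the external-field technique of [9,10].

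In Section 2 we split the QED corrections into three dipoles and collect the matrix elements. The electron energy spectrum is derived in Section 3 and the partonic width in Section 4. Section 5 gives the ${\cal O}(\alpha\Lambda^2_{\rm QCD}/m_b^2)$ terms of the width and their spectator dependence. Section 6 contains cross-checks and numerical values, and Section 7 our conclusions. Intermediate steps are given in two appendices.

## 2 Ingredients of the ${\cal O}(\alpha)$ calculation

In this section, we fix the notation and give the virtual and real corrections in a form suited to analytic integration.

### 2.1 Dipole decomposition

The decay is mediated by $Q=(\bar c\gamma_\mu P_Lb)(\bar e\gamma^\mu P_L\nu)$. As in [3], we use naive dimensional regularisation with the Fierz-symmetric evanescent operators of [11]. The Wilson coefficient is then [12,13]

$$C(\mu)=1+\frac{\alpha}{2\pi}\Big[\ln\frac{M_Z^2}{\mu^2}-\frac{11}{6}\Big].$$

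Masses are renormalised on-shell, and terms that vanish for $m_e\to0$ are dropped. We set $m_b=1$ unless it is displayed, write $\hat a=a_\mu\gamma^\mu$, and define

$$\rho=m_c^2,\quad y=2E_e,\quad z=1-y,\quad u=\rho/z,\quad \bar u=1-u,\quad y_{ij}=2p_i\cdot p_j .$$

With $\Gamma_0=G_F^2|V_{cb}|^2m_b^5/(192\pi^3)$, and omitting pure QCD corrections, the partonic spectrum and the total width are

$$\frac{d\Gamma}{dy}=\Gamma_0|C|^2\Big[f_0+\frac\alpha\pi F\Big],$$

$$\Gamma=\Gamma_0|C|^2\Big[\Big(g+\frac\alpha\pi G\Big)\Big(1-\frac{\mu_\pi^2}{2m_b^2}\Big)+\Big(M_0+\frac\alpha\pi M\Big)\frac{\mu_G^2}{m_b^2}\Big].\tag{2.1}$$

Here $\mu_G^2$ includes the Wilson coefficient of the magnetic term in the heavy-quark Lagrangian, so that $\mu_G^2=\frac34(M_{B^*}^2-M_B^2)$ at leading power. The tree-level functions are

$$f_0=2y^2\bar u^2\,[3-2y+u(3-y)],\qquad g=1-8\rho+8\rho^3-\rho^4-12\rho^2\ln\rho,\qquad M_0=\frac g2-2(1-\rho)^4 .$$

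Since $Q_b=Q_c+Q_e$, each of $X=F,G,M$ is a quadratic form in two charges. Hence

$$X=Q_bQ_cX_{bc}+Q_bQ_eX_{be}-Q_cQ_eX_{ce}=-\tfrac29X_{bc}+\tfrac13X_{be}+\tfrac23X_{ce}.\tag{2.2}$$

The dipole $X_{ij}$ is the correction in a theory where $i$ and $j$ have charges of unit magnitude and the third particle is neutral. It is therefore gauge invariant.

For a neutral electron the photon acts as an abelian gluon. Thus $X_{bc}$ is the coefficient of $C_F\alpha_s/\pi$ in the corresponding on-shell QCD result. This gives $F_{bc}$ from [14,15] and $G_{bc}$ from [16]. In the notation of eqs. (19), (27) and (34) of [7], where these functions are computed analytically,

$$G_{bc}=C_0^{NLO},\qquad M_{bc}=\tfrac12\big(C_G^{r,NLO,F}-C_v^{NLO}-g\big).\tag{2.3}$$

In particular, $G_{bc}(0)=\frac{25}8-\frac{\pi^2}2$ and $M_{bc}(0)=-\frac{91}{144}-\frac{5\pi^2}{36}$.

For the other two dipoles we use the Fierz-equivalent forms

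$$Q=(\bar e\gamma_\mu P_Lb)(\bar c\gamma^\mu P_L\nu)\;\propto\;(\overline{\nu^c}P_Lb)(\bar cP_Re^c).\tag{2.4}$$

The last form shows that the charm-electron pair is created by a scalar current.

### 2.2 Virtual and soft corrections

Consider a current with Dirac matrix $\Gamma$ joining the electron to an incoming quark $i$. Let $P=\xi p_i+(1-\xi)p_e$, and give the photon a mass $m_\gamma$. The one-loop vertex is

$$\frac{\alpha}{4\pi}\int_0^1\!d\xi\,\Big\{-\frac{y_{ie}\Gamma}{P^2}\ln\frac{P^2}{m_\gamma^2}+\frac{4(\hat p_i\hat P\Gamma+\Gamma\hat P\hat p_e)-\gamma^\mu\hat P\Gamma\hat P\gamma_\mu}{2P^2}+c_\Gamma\Big(\frac1\epsilon+1-\ln\frac{P^2}{\mu^2}\Big)\Gamma\Big\}.$$

In our scheme $c_\Gamma=1-2\epsilon$ for the vector current in (2.4), and $c_\Gamma=4-\epsilon$ for the scalar one. With $h=y_{ie}/m_i^2$ and $\chi_i=\ln(hm_i/m_e)$, the mass-singular integrals are

$$\int\! d\xi\,\frac{y_{ie}}{P^2}=2\chi_i,\qquad \int\! d\xi\,\frac{y_{ie}}{P^2}\ln\frac{P^2}{m_\gamma^2}=2\chi_i\ln\frac{h^2m_i^2}{m_\gamma^2}-2\chi_i^2+2\,{\rm Li}_2(1-h).$$

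The remaining integrals can be taken at $m_e=0$.

Each charged leg of mass $m$ adds $\delta Z=-\frac{\alpha}{4\pi}\big[\frac1\epsilon+\ln\frac{\mu^2}{m^2}+4+2\ln\frac{m_\gamma^2}{m^2}\big]$ to the relative rate. Photons with energy below $E_0$ in the rest frame of $i$ add the standard term

$$\frac\alpha\pi\Big[2(\chi_i-1)\ln\frac{2E_0}{m_\gamma}+1+\chi_i-\chi_i^2-\frac{\pi^2}6\Big].$$

We write $\chi=\chi_b=\ln(y/m_e)$, and continue $y_{ce}\to-y_{ce}-i0$ in the loop integrals of the $ce$ dipole. In units of $\alpha/\pi$, the Born term $y_{b\nu}y_{ce}$ is then multiplied by

$$V_{be}=2(\chi-1)\ln\frac{2E_0}{y}+\frac32\chi-\Big(1+\frac1{2z}\Big)\ln y-{\rm Li}_2(z)-\frac{\pi^2}6-1,\tag{2.5}$$

$$V_{ce}=2(\chi_c-1)\ln\frac{2m_cE_0}{y_{ce}}+\frac32\chi_c-\frac52\ln h+\Phi(h)+\Phi'(h)+\frac{2\pi^2}3+\frac72+\frac32\ln\frac{\mu^2}\rho,\tag{2.6}$$

where

$$\Phi(h)={\rm Li}_2(-h)+\ln h\ln(1+h),\qquad \Phi'(h)=\frac{\ln h}{1+h}.$$

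The $be$ vertex also contains the structure

$$\frac\alpha{2\pi}(I_2\,q-I_1\,p_e)^\sigma\hat p_bP_L,\qquad q=p_c+p_\nu,\quad I_1=-\frac{\ln y}z,\quad I_2=\frac{1-yI_1}z .\tag{2.7}$$

In the same units it adds $\frac12y_{e\nu}(\rho I_2-y_{ce}I_1)$ to the squared matrix element.

### 2.3 Real corrections

In the scalar form of (2.4), each charged leg contributes an eikonal term and a magnetic term $\hat k\hat\varepsilon$, where $k$ is the photon momentum. The magnetic terms on the two fermion lines couple to opposite photon helicities and do not interfere. Define

$$j=\frac{Q_cp_c}{y_{c\gamma}}+\frac{Q_ep_e}{y_{e\gamma}}-\frac{Q_bp_b}{y_{b\gamma}},\qquad a=\frac{Q_c}{y_{c\gamma}}-\frac{Q_e}{y_{e\gamma}},\qquad a_b=\frac{Q_b}{y_{b\gamma}}.$$

The squared matrix element is $16\pi\alpha\,T$, with

$$\begin{aligned}T={}&-j^2y_{b\nu}y_{ce}+y_{b\nu}\Big[\frac{a^2}2y_{c\gamma}y_{e\gamma}-a\,(j\!\cdot\!p_c\,y_{e\gamma}-j\!\cdot\!p_e\,y_{c\gamma})\Big]\\&+y_{ce}\Big[\frac{a_b^2}2y_{b\gamma}y_{\nu\gamma}-a_b\,(j\!\cdot\!p_b\,y_{\nu\gamma}-j\!\cdot\!p_\nu\,y_{b\gamma})\Big].\end{aligned}\tag{2.8}$$

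## 3 ${\cal O}(\alpha)$ effects in the electron energy spectrum

In this section, we integrate the above matrix elements at fixed $0<y<1-\rho$.

### 3.1 The bottom-electron dipole

The charm-neutrino pair is neutral and can be integrated out. With $\tau=q^2$, one has for any two vectors $U$ and $V$

$$K(U,V)\equiv48\pi\!\int\! d\phi_2\,y_{U\nu}y_{Vc}=\kappa_1y_{UV}+\kappa_2y_{Uq}y_{Vq},\tag{3.1}$$

$$\kappa_1=\tau\Big(1-\frac\rho\tau\Big)^3,\qquad\kappa_2=\frac{d\kappa_1}{d\tau},\qquad\kappa_3=\kappa_1+\tau\kappa_2,\qquad\omega=\kappa_2+\kappa_3 .$$

The remaining measure is $2y\,dy$ without a photon and $2\,dy\,d\tau\,dy_{e\gamma}$ with one. In particular, $f_0=2y^2\omega(z)$.

Let $d=y_{b\gamma}-y_{e\gamma}=z-\tau$. Applying (3.1) to (2.8) gives

$$\omega\Big[-j^2(1-\tau)+\frac{d^2}{2y_{b\gamma}y_{e\gamma}}\Big]+\kappa_3 .$$

We put $y_{e\gamma}=wd$ and integrate over $m_e^2/y<w<y/z$. The real contribution to $F_{be}$ becomes

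$$2\int_\rho^{z-2E_0}\!d\tau\,\Big\{\omega\Big[2y(\chi-1)\frac{1-\tau}d+\chi d\Big]+\kappa_3\frac{yd}z\Big\}+f_0\Big[{\rm Li}_2(y)-1-\frac zy\ln z\Big].\tag{3.2}$$

The last term corrects for the fact that the soft cut is $d>2E_0/(1+w)$.

Three elementary integrals over $\rho<\tau<z$ are needed:

$$\begin{aligned}A&=\frac2{z^2}\int\! d\tau\,\kappa_2\,d=1-6u+3u^2+2u^3-6u^2\ln u,\\ B&=\frac6{z^3}\int\! d\tau\,\kappa_3\,d=2-9u+18u^2-11u^3+6u^3\ln u,\\ N&=\int\! d\tau\,\frac{(1-\tau)\omega(\tau)-y\omega(z)}d\\&=z(1+z)\bar u^3+y\big[u\bar u(3u-2)+z\bar u(u^2-2)+u^2(3-2u-\rho)\ln u\big].\end{aligned}$$

The vertex (2.7) contributes $y^2\bar u^2[3u-(1+5u)yI_1]$. Adding $f_0V_{be}$ and writing $H=A+B/3$, we find

$$\begin{aligned}F_{be}={}&(\chi-1)f_{\rm LL}+f_0\Big[{\rm Li}_2(y)-{\rm Li}_2(z)-\ln y-\frac zy\ln z-\frac{\pi^2}6-\frac12\Big]\\&+3y^2\bar u^2\Big[u-\Big(1+\frac{u(1-2y)}z\Big)\ln y\Big]+z^2H,\end{aligned}\tag{3.3}$$

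where

$$f_{\rm LL}=f_0\Big[2\ln\frac{z\bar u}y+\frac32\Big]+4yN+z^2\Big(A+\frac{zB}3\Big).$$

### 3.2 The charm-electron dipole

Let $t=\rho+y_{c\gamma}$ and $D=y_{ce}+y_{e\gamma}$. For $Q_b=0$, (2.8) reduces to

$$T=(1-t-D)\Big[-j^2(D+y_{c\gamma})+\frac{(y_{c\gamma}+y_{e\gamma})^2}{2y_{c\gamma}y_{e\gamma}}\Big].$$

The measure at fixed $y$ is $12\,dt\,dD\,dy_{e\gamma}/D$, with $m_e^2y_{c\gamma}/D<y_{e\gamma}<Dy_{c\gamma}/t$. In terms of $\Lambda=\ln[D^2/(tm_e^2)]$, the real contribution is

$$12\int_{\rho+2m_cE_0}^z\!\!dt\int_{yt/z}^y\!\!dD\,(1-t-D)\Big[\frac{D+y_{c\gamma}}{y_{c\gamma}}(\Lambda-2)+\frac{y_{c\gamma}\Lambda}{2D}+\frac{y_{c\gamma}}t+\frac{Dy_{c\gamma}}{4t^2}\Big].\tag{3.4}$$

To this we add $12\int_{yu}^ydD\,D(1-\rho-D)V_{ce}$, with $y_{ce}=D$. The integrations are carried out in Appendix A. With the abbreviations

$$\ell=\ln u,\qquad\lambda=\ln\frac yz,\qquad Z(x)=\frac{\pi^2}6-{\rm Li}_2(x),$$

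$$J_0=2y^2u^2[3(1-\rho)-2yu],\qquad J_1=3y^2(1-\rho)(1-u^2)-\tfrac43y^3(1-u^3),$$

the result is

$$\begin{aligned}F_{ce}={}&\Big(\chi-1-\frac{\ln z}2\Big)f_{\rm LL}+f_0\Big[\frac32\ln\frac{\mu^2}z+5+\frac{2\pi^2}3-\frac52\lambda+\Phi\Big(\frac y\rho\Big)-Z(u)+\ell\lambda-\frac{\ell^2}2\Big]\\&+2J_0[\ell\lambda-Z(u)]+\big[J_0-2\rho^2(9-\rho)\big]\Big[\Phi\Big(\frac y\rho\Big)-\Phi\Big(\frac yz\Big)\Big]+J_1(\lambda-2\ln\bar u)\\&+2\rho\bar uy\,[(5-4u)y+(9-u)z]\,\lambda+y^3r_1+y^2z\,r_2+yz^2r_3+z^3H,\end{aligned}\tag{3.5}$$

where

$$\begin{aligned}r_1&=\big(\tfrac92u^2-\tfrac{19}3u^3\big)\ell+\tfrac34+\tfrac{67}6u-\tfrac{269}{12}u^2+\tfrac{21}2u^3,\\ r_2&=\big(-7u+\tfrac{21}2u^2-\tfrac{17}2u^3\big)\ell-\tfrac7{12}+\tfrac{55}4u-\tfrac{123}4u^2+\tfrac{211}{12}u^3,\\ r_3&=\big(6u-u^2-3u^3\big)\ell+\tfrac{15}2-\tfrac92u-\tfrac{23}2u^2+\tfrac{17}2u^3.\end{aligned}$$

Together with (2.2), eqs. (3.3) and (3.5) give the complete ${\cal O}(\alpha)$ spectrum for any charm-quark mass and any charges.

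## 4 ${\cal O}(\alpha)$ effects in the total decay width

For the total width it is simpler to integrate over $y$ first. We use $\Theta(x)=2{\rm Li}_2(x)+\ln x\ln(1-x)$ and $Y=1-\tau$. In the $be$ dipole the logarithms of $m_e$ cancel at fixed $\tau$, leaving

$$\begin{aligned}\frac{dG_{be}}{d\tau}={}&2\omega Y^2\Big[\frac54-\frac{\pi^2}3-\Theta(\tau)-\ln Y-\frac\tau Y\ln\tau\Big]+\kappa_3(1-\tau^2+2\tau\ln\tau)\\&+3Y^2\Big(1-\frac\rho\tau\Big)^2\Big[\frac\rho\tau-\Big(1+\frac{\rho(2\tau-1)}{\tau^2}\Big)\ln Y\Big].\end{aligned}\tag{4.1}$$

In the $ce$ dipole we fix $s=t+D$, so that $y$ covers an interval of length $D(1-s)/s$. With $h=(s-\rho)/\rho$, the integral (3.4) gives, relative to the Born term,

$$2(\chi_c-1)\ln\frac{s-\rho}{2m_cE_0}-\frac32\chi_c+\frac94-\frac{\pi^2}3+{\rm Li}_2(-h)+\Big(1+\frac1h\Big)\ln(1+h).$$

Adding (2.6) and setting $x=\rho/s$, we obtain

$$G_{ce}=12\int_\rho^1\!\frac{ds}s(1-s)^2(s-\rho)^2\Big[\frac{23}4+\frac32\ln\frac{\mu^2}s+\Theta(x)-\Big(\frac52-x\Big)\ln(1-x)-\frac{x(2-x)}{1-x}\ln x\Big].\tag{4.2}$$

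Integration by parts reduces (4.1) and (4.2) to integrals of logarithms, together with

$$\int_\rho^1\frac{dx}x\,\Theta(x)=3\zeta_3-3{\rm Li}_3(\rho)+\ln\rho\,{\rm Li}_2(\rho).$$

Let $L=\ln\rho$, $\bar L=\ln(1-\rho)$ and

$$\Omega=12\rho^2\big[3\zeta_3-3{\rm Li}_3(\rho)+L\,{\rm Li}_2(\rho)\big]+(1-8\rho+8\rho^3-\rho^4)\,\Theta(\rho).$$

Then

$$\begin{aligned}G_{be}={}&-\frac{\pi^2}3g-\Omega-(1-8\rho-36\rho^2)Z(\rho)-\frac{1-\rho^2}{12}(31-320\rho+31\rho^2)\bar L\\&-\frac\rho{12}(12+90\rho-188\rho^2+31\rho^3)L+\frac{1-\rho}{24}(75-539\rho-476\rho^2+18\rho^3),\end{aligned}\tag{4.3}$$

$$\begin{aligned}G_{ce}={}&\frac32g\ln\mu^2+\Omega+\rho^2(72+32\rho-\rho^2)Z(\rho)-\frac{\rho^2}2(36+32\rho-\rho^2)L^2\\&-\frac1{12}(43-464\rho-432\rho^2+848\rho^3+5\rho^4)\bar L-\frac\rho{12}(132+1026\rho-692\rho^2-23\rho^3)L\\&+\frac1{24}(177-1862\rho-327\rho^2+2174\rho^3-162\rho^4).\end{aligned}\tag{4.4}$$

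## 5 Power corrections in the total decay width

In this section, we compute the coefficient $M$ in (2.1). As in [3], we take the total width to be described by the operator product expansion (OPE).

### 5.1 General structure

Let $\Pi_\mu=iD_\mu$ be the covariant momentum of the bottom quark in the soft background field. We define ${\cal G}_{\mu\nu}$ and $\Sigma$ by

$$[\Pi_\mu,\Pi_\nu]=i{\cal G}_{\mu\nu},\qquad\hat\Pi^2=\Pi^2+\Sigma,\qquad\Sigma=\tfrac12\sigma^{\mu\nu}{\cal G}_{\mu\nu}.$$

At tree level $\langle\bar b\Sigma b\rangle=\mu_G^2$ and $\langle\bar bb\rangle=1-(\mu_\pi^2-\mu_G^2)/2$.

We order all factors of $\Pi$ in the transition operator symmetrically. The operator then consists of a part with an explicit field strength and a part without one. Lorentz covariance fixes the parity-even piece of the latter to be $\frac12\bar b\{\hat\Pi,f(\Pi^2)\}b$ for some function $f$. Using $\Pi^2=\hat\Pi^2-\Sigma$ and $\hat\Pi b=b$, its matrix element is

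$$f(1)\Big(1-\frac{\mu_\pi^2-\mu_G^2}2\Big)-f'(1)\,\mu_G^2 .\tag{5.1}$$

This establishes the $\mu_\pi^2$ term of (2.1).

### 5.2 The charm-electron dipole and the spectator quark

Suppose that no hard photon touches the bottom quark. By (2.4), the charm quark and the electron then enter only through the two-point function of a scalar current. This function has no term linear in a constant ${\cal G}_{\mu\nu}$, because no antisymmetric tensor can be built from a single momentum.

Equation (5.1) is therefore the full answer, with $f(p^2)$ equal to $(p^2)^2$ times the partonic coefficient evaluated at $\rho/p^2$ and $\mu^2/p^2$. At tree level this reproduces $M_0=\rho g'-\frac32g$. At ${\cal O}(\alpha)$ it gives

$$M_{ce}=\Big(\rho\frac{\partial}{\partial\rho}-\frac32\Big)G_{ce}+\frac32g.\tag{5.2}$$

Photons exchanged with the spectator quark are soft and belong to the background field. The scalar current has the same colour and electric charge as the bottom quark. The tree-level argument thus applies unchanged when ${\cal G}_{\mu\nu}$ is the sum of the gluon and photon field strengths seen by the bottom quark.

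This is the same combination that generates the physical $B^*$–$B$ splitting. Defining $\mu_\pi^2$ and $\mu_G^2$ with the full covariant derivative, we obtain

$$\Gamma(B^0)-\Gamma(B^+)=\frac{\Gamma_0}{m_b^2}\Big[-\frac g2\,\Delta\mu_\pi^2+M_0\,\Delta\mu_G^2\Big],\tag{5.3}$$

where $\Delta$ denotes the difference between the two mesons. This holds up to radiative corrections to the two coefficients and terms of order $1/m_b^3$. The $\pi^2$-enhanced power corrections anticipated in [3] are present, in $G_{ce}$ and $M_{ce}$, but their coefficients do not depend on the spectator charge.

### 5.3 The bottom-electron dipole

In this dipole the background field couples to the bottom and charm quarks, while the hard photon couples to the bottom quark and the electron. Appendix B shows that exactly three contributions have to be added to (5.1).

1. The bottom-quark self-energy gives $g$.
2. The commutator of $\Sigma$ with the photon vertex gives

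$$E_1=\frac83\int_\rho^1\!d\tau\,\kappa_1\Big[\frac{Y^3}\tau\ln Y+\tau^2\ln\tau+Y\Big].\tag{5.4}$$

3. The field strength in the charm propagator gives

$$E_2=\int_\rho^1\!d\tau\Big(1-\frac\rho\tau\Big)^2\Big[\tau^2\ln\tau-\frac{Y^2}{\tau^2}(3+2\tau+7\tau^2)\ln Y-\frac Y{2\tau}(6-5\tau+9\tau^2)\Big].\tag{5.5}$$

Integrating term by term, we arrive at

$$M_{be}=\Big(\rho\frac\partial{\partial\rho}-\frac32\Big)G_{be}+g+E_1+E_2,\tag{5.6}$$

$$\begin{aligned}E_1+E_2={}&-4(1+\rho-3\rho^2-2\rho^3)Z(\rho)-\frac13\Big(\frac3\rho+14-20\rho-48\rho^2+49\rho^3+2\rho^4\Big)\bar L\\&+\frac\rho3(18+6\rho+11\rho^2+2\rho^3)L+\frac{122+69\rho-498\rho^2+307\rho^3}{18}.\end{aligned}$$

Equations (2.2), (2.3), (5.2) and (5.6) determine the complete ${\cal O}(\alpha)$ chromomagnetic coefficient.

## 6 Comparison with earlier results

The formulas pass the following analytic checks.

- The function $f_{\rm LL}$ equals the leading-logarithmic function of [3].
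- At $\rho=0$, (3.3) is the muon-decay spectrum of Kinoshita and Sirlin [17], and (3.5) integrates to $G_{ce}=59/8$ for $\mu=m_b$.
- The $\rho\ln\rho$ term of (3.5) is $-9y^2\rho\ln\rho$. It disappears, as it should, when the $\overline{\rm MS}$ charm mass is used.
- Equation (4.3) agrees with the QCD correction to $b\to u\tau\nu$ in eq. (3.6) of [5].
- The bracket in (4.2) is the correction to the $\overline{\rm MS}$ scalar spectral function [18], plus the constant $3/2$ due to the evanescent scheme.
- The $\mu$ dependence of $F$, $G$ and $M$ cancels that of $|C(\mu)|^2$.

The limit $\delta=1-\rho\to0$ tests the new power correction. There (5.5) gives $E_2\to-\delta^4/2$, while $E_1={\cal O}(\delta^6)$.

In the same limit the width is saturated by $D$ and $D^*$ [19], with weights $\eta_V^2$ and $3\eta_A^2$ set by the zero-recoil vector and axial couplings. The vertex (2.7) gives $\eta_V-\eta_A=-\alpha/(2\pi)$. The hyperfine shifts $-\mu_G^2/2$ and $+\mu_G^2/6$ of the two mesons then change the mean energy release $\delta/2$ by $(\eta_V-\eta_A)\mu_G^2/4$. Since $g\to2\delta^5/5$, this hadronic calculation also yields $-\delta^4/2$.

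Evaluating the closed forms at $\rho=0.057$ and $\mu=m_b$ gives $g=0.65716$, $M_0=-1.253$ and

| $G_{bc}/g$ | $G_{be}/g$ | $G_{ce}/g$ | $G/g$ | $M_{be}$ | $M_{ce}$ |
|---|---|---|---|---|---|
| $-1.3524$ | $-1.7580$ | $8.7041$ | $5.5173$ | $3.435$ | $-9.399$ |

The value of $G/g$ confirms the Monte Carlo result $5.516(14)$ of [3] and removes its integration error.

For the power corrections we take the inputs of [3]: $m_b=4.57$ GeV, $\mu_\pi^2=0.477\,{\rm GeV}^2$, $\mu_G^2=0.306\,{\rm GeV}^2$ and $\alpha=1/133$. Relative to the Born width, the ${\cal O}(\alpha\mu_\pi^2)$ term is $-0.015\%$, and the two new chromomagnetic dipoles together give $-0.027\%$. The latter number excludes the known $bc$ dipole, which follows from the QCD expressions by the shift $C_F\alpha_s\to C_F\alpha_s-2\alpha/9$.

With the same inputs, (5.3) becomes

$$\frac{\Gamma(B^0)-\Gamma(B^+)}{\Gamma_0\,g}=-\frac{0.024\,\Delta\mu_\pi^2+0.091\,\Delta\mu_G^2}{{\rm GeV}^2}.$$

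As an illustration, isospin breaking of $1\%$ in each parameter would split the widths by at most $4\cdot10^{-4}$.

For $B\to X_ue\nu$ the sums of all three dipoles at $\mu=m_b$ are

$$G(0)=\frac{379}{72}-\frac{\pi^2}{18},\qquad M(0)=-\frac{6313}{1296}+\frac{19\pi^2}{324}.$$

## 7 Conclusions and outlook

We have extended the complete ${\cal O}(\alpha)$ calculation of the inclusive semi-leptonic width from leading power to ${\cal O}(\Lambda_{\rm QCD}^2/m_b^2)$. The new terms are small, changing $|V_{cb}|$ by about $0.02\%$. At this order the $B^0$ and $B^+$ widths differ only through isospin breaking in $\mu_\pi^2$ and in the hyperfine splitting.

We have also obtained the partonic spectrum and width analytically. Electron energy moments with any cut become one-dimensional integrals of known functions, and the quark masses can be varied consistently in a fit.

The ${\cal O}(\alpha\alpha_s)$ matrix elements and the ${\cal O}(\alpha\Lambda_{\rm QCD}^3/m_b^3)$ terms of the width remain unknown. So do the non-logarithmic QED power corrections to the spectrum. The arguments of Section 5 do not apply there, because they require integration over the electron momentum.

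## A Phase-space integrals

In this appendix, we derive (3.5). Put $D=yv$ and $t=z\theta$, so that $u<\theta<v<1$ and

$$1-t-D=y(1-v)+z(1-\theta),\qquad\Lambda-2=[2(\chi-1)-\ln z]+\ln(v^2/\theta).$$

The constant in square brackets multiplies the collinear kernel and gives the first term of (3.5). The rest consists of three parts.

**Soft pole and virtual correction.** These combine into $6y^2(1-\rho)\langle f\rangle_2-4y^3\langle f\rangle_3$, where $\langle f\rangle_n=\int_u^1dv\,nv^{n-1}f$ and $f=f_1+f_2+f_3$, with

$$\begin{aligned}f_1&=\ln\frac{v^2}u\ln\Big(1-\frac uv\Big)+{\rm Li}_2\Big(1-\frac vu\Big),\\ f_2&=-(1+2\lambda)\ln v+\Big(\lambda+\frac14\Big)\ell-\frac52\lambda+5+\frac{2\pi^2}3+\frac32\ln\frac{\mu^2}z,\\ f_3&=\Phi(h)+\Phi'(h),\qquad h=D/\rho .\end{aligned}$$

Integration by parts gives $\langle\ln v\rangle_n=-u^n\ell-(1-u^n)/n$ and

$$\begin{aligned}\langle f_1\rangle_2&=-(1+u^2)Z(u)-(1-u^2)\big(\tfrac12\ell^2+\ln\bar u\big)-\tfrac12\ell-\tfrac14+2u-\tfrac74u^2,\\ \langle f_1\rangle_3&=-(1+u^3)Z(u)-(1-u^3)\big(\tfrac12\ell^2+\tfrac23\ln\bar u\big)-\big(\tfrac13-\tfrac56u^3\big)\ell-\tfrac19+\tfrac7{12}u+\tfrac53u^2-\tfrac{77}{36}u^3.\end{aligned}$$

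The contribution of $f_3$ is the following primitive, taken between $D=yu$ and $D=y$:

$$\begin{aligned}&\big[6(1-\rho)D^2-4D^3-2\rho^2(9-\rho)\big]\Phi(h)+\tfrac43D^3\big(\ln h-\tfrac13\big)\\&\quad-(3+5\rho)D^2\big(\ln h-\tfrac12\big)+2\rho(9-\rho)D(\ln h-1).\end{aligned}$$

**Regular logarithmic terms.** These are

$$12\iint\! dv\,d\theta\,\ln\frac{v^2}\theta\,\Big\{y^2z(1-2v)+yz^2\Big[1-\theta+\frac{(1-v)(\theta-u)}{2v}\Big]+z^3\frac{(1-\theta)(\theta-u)}{2v}\Big\}.$$

The $z^3$ term integrates to zero. The others give

$$y^2z\big[(6u^2-4u^3)\ell-\tfrac73+12u-15u^2+\tfrac{16}3u^3\big]+yz^2\big[(12u+3u^2-3u^3)\ell+\tfrac52+\tfrac{27}2u-\tfrac{45}2u^2+\tfrac{13}2u^3\big].$$

**Rational terms.** Finally,

$$\begin{aligned}&12\iint\! dv\,d\theta\,[y(1-v)+z(1-\theta)]\,(\theta-u)\Big[\frac{z^2}v+\frac{yz}\theta+\frac{y^2v}{4\theta^2}\Big]\\&=y^3\big[-\tfrac12\ell-\tfrac{11}{12}+\tfrac32u-\tfrac34u^2+\tfrac16u^3\big]+y^2z\big[\tfrac32(3u-1)\ell-\tfrac54(1-u^3)+\tfrac{27}4u\bar u\big]\\&\quad+yz^2\big[6u(2-u)\ell+5-9u^2+4u^3\big]+z^3H.\end{aligned}$$

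Summing the three parts, with $\rho=uz$ and $y+z=1$, gives (3.5).

## B Background-field contributions

In this appendix, we derive (5.4)–(5.6) in Feynman gauge, to first order in ${\cal G}$. Here $v$ is the meson velocity and $\perp$ means orthogonal to $v$. In the matrix element we may use

$${\cal G}_{\mu\nu}\,b\to\tfrac13\mu_G^2\,\sigma^\perp_{\mu\nu}\,b,\qquad{\cal G}_{\mu\nu}v^\nu\to0 .\tag{B.1}$$

Symmetrically ordered functions of $\Pi$ are represented by functions of a momentum $p$. They multiply according to $f_1*f_2=f_1f_2+\frac i2{\cal G}_{\mu\nu}\partial^\mu f_1\partial^\nu f_2$.

For a real or virtual photon attached to the external quark, commuting $\hat\Pi^2-1$ to the right gives

$$\frac1{\hat\Pi-\hat k-1}\gamma_\mu b=\Big\{\frac1{D_b}*X_\mu+\frac{[\Sigma,\hat k\gamma_\mu]}{D_b^2}\Big\}b,\qquad X_\mu=2p_\mu-\hat k\gamma_\mu,\quad D_b=k^2-2p\cdot k.\tag{B.2}$$

The chirality-conserving part of the cut charm propagator is

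$$\hat p_c\,\delta(p_c^2-\rho)+\tfrac12\{\hat p_c,\Sigma\}\,\delta'(p_c^2-\rho).\tag{B.3}$$

Without their explicit field strengths, (B.2) and (B.3) describe a free bottom quark of mass squared $p^2$. By (5.1), this gives the first term of (5.6). The remaining terms come from the self-energy, the $*$ products, the commutator in (B.2) and the second term of (B.3).

### B.1 Self-energy

We insert the background-field propagator into the one-loop self-energy and eliminate $\Pi^2$ in favour of $\hat\Pi^2-\Sigma$. The inverse propagator becomes its field-free expression as a function of $\hat\Pi$, plus $\Sigma\,\varphi(\hat\Pi)$, where

$$\varphi(\hat p)=\frac\alpha{2\pi}\int_0^1\!d\xi\,\frac{\xi(1-\xi)[2-(1+\xi)\hat p]}{(1-\xi)(1-\xi p^2)+\xi m_\gamma^2},\qquad\varphi(1)=\frac\alpha{4\pi},\quad\varphi'(1)=-\frac{3\alpha}{4\pi}.$$

The limit $m_\gamma\to0$ is taken after differentiating. There are four contributions to $M_{be}$:

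- The residue factor $1-\varphi'(1)\Sigma$ gives $\frac34g$.
- The true $\delta Z$ is evaluated at mass squared $1$, not $p^2$. The difference $-\frac{3\alpha}{4\pi}\ln p^2$ gives $\frac34g$ by (5.1).
- The term $\varphi(1)\Sigma$ shifts the mass in the equation of motion, giving $-\frac14(5g-2\rho g')$.
- Absorbing the factor $1+\alpha/(2\pi)$ into $\mu_G^2$ gives $-\frac12M_0$.

Their sum is $g$.

### B.2 Ordering terms

The field-strength terms generated by $*$ products integrate to zero. Diagrams with the photon attached only to the electron are covered by the argument of Section 5.2, which leaves two cases.

Consider first the bottom-electron interference at fixed $k$, in the scalar form of (2.4). In the forward cone $p_\nu^\beta\delta(p_\nu^2)=\frac12\partial^\beta\theta(p_\nu^2)$. After the other momenta are integrated, the factor multiplying (B.2) is therefore a gradient $\hat\partial W^\mu$. Covariance gives $W^\mu=W_1p^\mu+W_2k^\mu$ with scalar functions $W_i$.

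With $w_\mu={\cal G}_{\mu\nu}k^\nu$, the ordering terms are

$$\frac{i\,{\cal G}_{\nu\mu}\partial^\nu\hat\partial W^\mu}{D_b}+\frac{i}{D_b^2}\big[(w\cdot\partial\,\hat\partial W^\mu)X_\mu-2w_\mu\hat\partial W^\mu\big].$$

Since $w\cdot p=w\cdot k=0$, products of three Dirac matrices occur only in the combinations

$$\hat w[\hat k,\hat p]+\hat p[\hat k,\hat w]=2(p\cdot k)\hat w,\qquad\hat k[\hat k,\hat w]=2k^2\hat w .$$

The whole expression is thus proportional to $\hat w$, whose average over the direction of $k$ vanishes by (B.1).

Next consider a real photon emitted from the bottom quark in both amplitudes. The factor between the two photon vertices has the form $(\hat p-\hat k)W$, where the scalar $W$ includes $1/D_b^2$. The ordering terms add up to

$$-\tfrac i2{\cal G}^{\mu\nu}\big\{\partial_\nu[(\hat p-\hat k)W],[\hat k,\gamma_\mu]\big\}.$$

Their angular average is proportional to $k_0W+\frac13|\mathbf k|^2\,dW/dk_0$. With the measure $|\mathbf k|\,dk_0$, this is the differential of $\frac13|\mathbf k|^3W$, which vanishes at both endpoints.

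### B.3 Commutator term

By (B.1), $[\Sigma,\hat k\gamma_\mu]\to-\frac23\mu_G^2[\hat k,\gamma_\mu]$. This is a multiple of the magnetic part of $X_\mu$, so the real contribution can be read off from (2.8).

Let $\beta=y_{b\gamma}$ and $x=y_{e\gamma}/\beta$. Then $y=Y-\beta(1-x)$, the measure is $2\beta\,d\tau\,d\beta\,dx$, and the region is $(1-\beta)(1-x)>\tau$. The integrand is

$$-\frac4{3\beta}K(U,p_e),\qquad U=\frac j2+\frac{1-j\cdot v}\beta\,k,\qquad U\cdot q=\frac{Y-x}{2\beta}.$$

At fixed $k$ and fixed electron direction, $U$ does not depend on $y$, and $K(U,p_e)=-y\,\partial_y(2\kappa_1U\cdot q)$. Integrating by parts against $y\,dy$ replaces this by $4\kappa_1U\cdot q$. Hard photons therefore give

$$-\frac83\int\! d\tau\,\kappa_1\Big[Y^2\ln\frac Y{2E_0}-\tau Y-\tau^2\ln\tau\Big].\tag{B.4}$$

For soft massive photons, the bottom-quark eikonal term averages to zero. The azimuthal average of $[\hat k,\hat p_e]/y_{e\gamma}$ around the electron direction is the constant $[\hat v,\hat p_e]/y$. Only the integral $\int dk_0\,|\mathbf k|/k_0^2$ remains, and soft photons give

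$$-\frac83\int\! d\tau\,\kappa_1Y^2\Big[\ln\frac{2E_0}{m_\gamma}-1\Big].\tag{B.5}$$

In the virtual correction $y=Y$. With $n=Y+\xi\tau$, the commutator produces the ultraviolet-finite vertex

$$\frac{\alpha\mu_G^2}{3\pi}\int_0^1\!d\xi\,\Big\{\frac{4p_e^\sigma P_R-Y\gamma^\sigma P_L}{2n^2}\Big(\ln\frac{\xi n}{m_\gamma^2}-1\Big)+\frac{\gamma^\sigma P_L}n-\frac{4(p_e+\xi q)^\sigma P_R}{n^2}\Big\}.$$

In the normalisation (3.1), the products of $\gamma^\sigma P_L$, $p_e^\sigma P_R$ and $q^\sigma P_R$ with the Born amplitude are $Y\omega$, $\frac12Y^2\kappa_2$ and $\frac12Y(\tau\kappa_2-\kappa_1)$. The virtual contribution is thus

$$\begin{aligned}&\frac43\int\! d\tau\,Y^2\Big\{(\kappa_1-Y\kappa_2)\ln m_\gamma+2\kappa_1\Big[I_1+\frac{I_1-1}\tau\Big]-2YI_1\kappa_2\Big\}\\&\qquad=-\frac83\int\! d\tau\,\kappa_1Y^2(\ln m_\gamma+I_1),\end{aligned}\tag{B.6}$$

where we integrated by parts using $\kappa_2=\kappa_1'$. Both $E_0$ and $m_\gamma$ cancel in the sum of (B.4)–(B.6), which equals (5.4).

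### B.4 Charm-propagator term

By (B.1), the second term of (B.3) is obtained from the partonic traces in three steps. First, introduce a unit spin vector $s$ and replace the spin sums according to $p_b\to-s$ and $p_c\to(s\cdot p_c)v-(v\cdot p_c)s$. Second, average with $s^\mu s^\nu\to-\frac13g_\perp^{\mu\nu}$. Third, apply $-\partial/\partial\rho$ after integration. Below we quote three times the averaged traces.

The three vertex structures of Appendix B.3 now give

$$Y(3\kappa_1-Y\kappa_2),\qquad\tfrac12Y^2(\kappa_1-\kappa_2),\qquad-\tfrac12Y[Y\kappa_1+\tau(2+\tau)\kappa_2].$$

The Born term integrates to zero, because $Y^2(3\kappa_1-Y\kappa_2)=-(Y^3\kappa_1)'$. By the argument of Section 5.2, so do all diagrams with both ends of the photon on the same particle.

Only the bottom-electron interference is left. Its real part is

$$(3\kappa_1-Y\kappa_2)\frac{yY-y_{e\gamma}}{\beta\,y_{e\gamma}}+\frac{\kappa_1y+\kappa_2(Y-\beta)}\beta .$$

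We integrate this at fixed $\tau$. We then add the vertex of Section 2.2 and the interference part of the soft term, $2\chi\ln(2E_0/m_\gamma)-\chi^2-\pi^2/6$. The result is $(3\kappa_1-Y\kappa_2)Y^2n_0+\kappa_1n_1+\kappa_2n_2$, with

$$\begin{aligned}n_0&=2{\rm Li}_2(Y)-2{\rm Li}_2(\tau)-\frac{1+\tau}\tau\ln Y-\frac{2(Y+\tau\ln\tau)}{Y^2}+{\rm const},\\ n_1&=-Y^3(I_1+I_2)+Y^2+\frac{1-\tau^2}2+\tau(2-\tau)\ln\tau,\\ n_2&=-\Big(1+\frac3\tau\Big)Y^3\ln Y-(1+\tau)Y^2-2\tau Y-2\tau^2\ln\tau .\end{aligned}$$

Integration by parts turns this into $\int d\tau\,\kappa_1(Y^3n_0'+n_1-n_2')$, and the constant drops out. The combination $Y^3n_0'+n_1-n_2'$ equals the square bracket in (5.5). Using $-\frac13\partial_\rho\kappa_1=(1-\rho/\tau)^2$ then gives $E_2$.
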